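\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\SH}{\mathcal{SH}_k}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\mt}{\operatorname{max}_\tau}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\title{The modulus of continuity of the $k$-curvature measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate in the weak continuity of the $k$-curvature measure. If two $H_k$-subharmonic functions bounded by $M\ge1$ are at $L^1$ distance $\delta<1$, then their measures are locally at bounded Lipschitz distance at most $C\min\{1,M/|\log\delta|\}$. For $1<k<n$ this is optimal in both $M$ and $\delta$. We also find the optimal H\"older exponents for the uniform distance and for Lipschitz functions.
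\end{abstract}

\maketitle

\section{Introduction}

Weak continuity of the operator is the starting point of the potential theory of a nonlinear elliptic equation. It was proved for the $k$-Hessian operators by Trudinger and Wang \cite{TW}, and for the mean curvature operator by Dai, Trudinger and Wang \cite{DTW}. The $k$-curvature operators with $1<k<n$ were treated by Dai, Wang and Zhou \cite{DWZ}. They associated a measure with each bounded, strictly $H_k$-subharmonic function, and proved that it is weakly continuous under almost everywhere convergence. Their proof gives no rate. In this paper we find the exact order of the modulus of continuity, with no strictness assumption.

Let $\Om\subset\R^n$ be open, $n\ge2$. For $u\in C^2(\Om)$ put $w=\sqrt{1+|Du|^2}$ and $V=Du/w$. The eigenvalues of $DV$ are the principal curvatures of the graph of $u$, and the $k$-curvature is their $k$-th elementary symmetric function,
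$$H_k[u]=\sigma_k(DV),\qquad H_0[u]=1.$$
Let $\Gamma_k$ be the cone where $\sigma_1,\dots,\sigma_k$ are positive. An upper semicontinuous function is {\it $H_k$-subharmonic} if every $C^2$ function touching it from above has principal curvatures in $\overline\Gamma_k$ at the contact point. This is the inequality $H_k[u]\ge0$ in the viscosity sense \cite{T, DWZ}. We write $\SH(\Om)$ for the set of {\it locally bounded} $H_k$-subharmonic functions.

The problem is local, so we state the estimates on the balls $B_R=B_R(0)$. Measures are compared in the bounded Lipschitz norm
$$\|\mu\|_*=\sup\Big\{\Big|\int\phi\,d\mu\Big|\ :\ \phi\in C_0^\infty(B_1),\ |D\phi|\le1\Big\}.$$
Unless otherwise indicated, $C$ and $c$ denote positive constants depending only on $n$. Our main result reads as follows.

\begin{theo}\label{main}
Let $1\le k\le n$.
\newline
(i) Every $u\in\SH(\Om)$ has a Radon measure $\mu_k[u]$, which depends locally on $u$, equals $H_k[u]\,dx$ if $u\in C^2$, and satisfies the following estimate. Let $M\ge1$ and $0<\delta<1$. If $u,v\in\SH(B_2)$, $|u|\le M$ and $\int_{B_2}\min\{|u-v|,1\}\le\delta$, then
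\begin{equation}\label{upper}
\|\mu_k[u]-\mu_k[v]\|_*\le C\min\Big\{1,\frac{M}{|\log\delta|}\Big\}.
\end{equation}
(ii) Let $1<k<n$. There is a function $\phi\in C_0^\infty(B_1)$ such that for all $M\ge1$ and $0<\delta<1$ one can find $u,v\in\SH(B_2)$ with $|u|,|v|\le M$, $\|u-v\|_{L^1(B_2)}\le\delta$ and
\begin{equation}\label{lower}
\int\phi\,d\mu_k[v]-\int\phi\,d\mu_k[u]\ge c\min\Big\{1,\frac{M}{|\log\delta|}\Big\}.
\end{equation}
\end{theo}

By (i), $\mu_k[u_j]\to\mu_k[u]$ weakly whenever $u_j,u\in\SH(\Om)$ and $u_j\to u$ a.e. So Theorem \ref{main} contains \cite[Theorem 1.1]{DWZ}. By (ii), there is no H\"older estimate when $1<k<n$, even for one fixed smooth test function. The examples are graphs with narrow wells, whose width decays exponentially with the depth. H\"older continuity returns if we use the uniform distance, or if we exclude steep graphs.

\begin{theo}\label{holder}
Let $1\le k\le n$ and $u,v\in\SH(B_2)$.
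\newline
(i) We have $\|\mu_k[u]-\mu_k[v]\|_*\le C\sup_{B_2}|u-v|^{1/2}$.
\newline
(ii) If $u,v$ are $L$-Lipschitz, $1\le p<\infty$ and $p+k>2$, then
$$\|\mu_k[u]-\mu_k[v]\|_*\le C(n,p,L)\,\|u-v\|_{L^p(B_2)}^{\frac{p}{2(p+k-1)}}.$$
Neither exponent can be increased, even for smooth convex functions.
\end{theo}

For Federer's curvature measures \cite{F}, estimates with exponent $1/2$ in the Hausdorff distance were obtained in \cite{CCM, CCLT} under assumptions on the reach or the $\mu$-reach, and in \cite{HS} for support measures of convex bodies. Theorem \ref{holder}(i) is a counterpart for $H_k$-subharmonic functions, which need not be continuous. Its constant involves no bound on the functions.

As was stressed in \cite{DWZ}, the basic difficulty is that $\SH$ is not convex, so one cannot join $u$ to $v$ by a segment. We join them by solutions of a penalized obstacle problem whose obstacle moves along the segment. This penalization was used for approximation in \cite{DWZ}, and envelopes of a linearly moving obstacle are familiar in pluripotential theory \cite{BB}.

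To pass from the uniform distance to the $L^1$ distance, we follow \cite{DTW, DWZ} in combining a lifting with a gradient estimate. In a ball of radius $r$, Korevaar's method \cite{K} gives a gradient bound $e^{CM^2/r^2}$, which is too weak for \eqref{upper}. We show that in a slab of width $r$ it gives $e^{CM/r}$. A lifting in a slab may move mass a long way along the slab, and we cancel this motion by an inclusion--exclusion over the $n$ coordinate directions.

The paper is arranged as follows. In \S2 we collect properties of smooth admissible functions. In \S3 we prove the integral inequality behind Theorem \ref{holder}. The lifting in slabs is studied in \S4, and smooth approximation in \S5. The upper bounds are proved in \S6 and the examples are constructed in \S7. The Appendix deduces the solvability of the penalized problem from Ivochkina's a priori estimate.

\section{Admissible functions}

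In \S\S2--5 we assume $1\le k<n$. A smooth function is {\it admissible} if its principal curvatures lie in the open cone $\Gamma_k$. On a closed ball this is required up to the boundary. An admissible function has no interior maximum. We write $B=B_2$, and $(x,z)$ for points of $\R^{n+1}$.

We recall some standard facts \cite{CNS, W}. The symmetric matrices with eigenvalues in $\Gamma_k$ form an open convex cone, also denoted by $\Gamma_k$, which is preserved by adding nonnegative matrices. The Newton tensors $T_j=\p\sigma_{j+1}/\p A$ satisfy
$$T_j=\sigma_jI-T_{j-1}A,\qquad T_{-1}=0,\qquad \tr T_j=(n-j)\sigma_j.$$
If $A\in\Gamma_k$ and $0\le j<k$, then $T_j>0$, and the eigenvalues of $T_j$ and $A$ are oppositely ordered. Also $\sigma_{k-1}\ge c\,\sigma_k^{(k-1)/k}$ in $\Gamma_k$. For a unit vector $\nu$ one has
$\sigma_{j+1}(A+t\nu\otimes\nu)=\sigma_{j+1}(A)+t\sigma_j(A|_{\nu^\perp})$.
In $\R^{n+1}$ this identity has two consequences.
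\begin{itemize}
\item[(a)] If $F_z<0$ and $D^2F\in\Gamma_{k+1}$ on a level set of $F(x,z)$, then the level set is locally an admissible graph.
\item[(b)] If $u$ is admissible on a compact set and $f=u(x)-z$, then $D^2f+t\,Df\otimes Df\in\Gamma_{k+1}$ there for all large $t$.
\end{itemize}

The matrix $T_{k-1}(DV)$ is divergence free \cite{Re}. Hence
$$H_k[u]=\dv X[u],\qquad X[u]=\tfrac1kT_{k-1}(DV)V,$$
and for a smooth family $u_s$ with $\dot u=\p_su_s$,
\begin{equation}\label{lin}
\p_sH_k[u_s]=\dv(\A[u_s]D\dot u),\qquad \A[u]=w^{-1}T_{k-1}(DV)g^{-1},
\end{equation}
where $g=I+Du\otimes Du$. Since $DV=w^{-1}g^{-1}D^2u$, the matrix $\A[u]$ is symmetric. For admissible $u$,
\begin{equation}\label{ell}
0<\A[u]\le nH_{k-1}[u]\,I .
\end{equation}

We need a regularized maximum, in the spirit of \cite{Ri}, which preserves admissibility.

\begin{lem}\label{max}
For $\tau>0$ there are smooth symmetric functions $\mt(t_1,\dots,t_l)$, $l\ge1$, with $\mt(t)=t$ and the following properties. They are at least $\max t_i$. Their partial derivatives are nonnegative with sum $1$. An argument $t_j\le\max t_i-\tau$ can be omitted.

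If $u_1,\dots,u_l$ are admissible on a compact set, there is $\tau_0>0$ such that $\mt(u_1+a_1,\dots,u_l+a_l)$ is admissible there for all $\tau<\tau_0$ and all constants $a_i$.
\end{lem}

\begin{proof}
Let $\Theta(t)=e^{-1/t}$ for $t>0$ and $\Theta(t)=0$ for $t\le0$. Define $z=\mt(t_1,\dots,t_l)$ by
$$\sum\Theta(t_i-z+\tau)=\Theta(\tau).$$
Then $\max t_i\le z<\max t_i+\tau$, and the first assertions follow from the implicit function theorem. The graph in the last assertion is a level set of $F=\sum\Theta(u_i(x)+a_i-z+\tau)$. On it all arguments of $\Theta$ are at most $\tau$, and at least one is positive. On $(0,\tau]$ we have $\Theta''/\Theta'\ge(1-2\tau)/\tau^2$ for small $\tau$. By (b), each nonzero term of $F$ has Hessian in $\Gamma_{k+1}$ when $\tau$ is small. So $D^2F\in\Gamma_{k+1}$, and (a) applies.
\end{proof}

For a radial function $u(\rho)$, $\rho=|x|$, put $\omega=u'/w$. Then
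$$H_j[u]=\binom{n-1}{j}\Big(\frac\omega\rho\Big)^j+\binom{n-1}{j-1}\Big(\frac\omega\rho\Big)^{j-1}\omega',$$
so $u$ is admissible where
\begin{equation}\label{rad}
\omega>0\quad\text{and}\quad(\rho^{n-k}\omega^k)'>0 .
\end{equation}
Given $M\ge1$, let
$$\gamma(x)=5nM\log(4|x|-4),\quad 1<|x|\le2,\qquad m=\gamma|_{\p B}=5nM\log4.$$
For this function $-(5nM)^{-2}\le\omega'/\omega<0$. Hence $\gamma$ is admissible and
\begin{equation}\label{serrin}
H_k[\gamma]<H_k[\p B]:=\binom{n-1}{k}2^{-k}\quad\text{on }\p B.
\end{equation}
Let $\F_M$ be the set of admissible functions on $\overline B$ which equal $\gamma$ for $|x|\ge3/2$. If $u$ is admissible on $\overline B_{3/2}$ and $u\le2M$, define
\begin{equation}\label{hat}
\hat u=u\ \text{ in }\overline B_1,\qquad \hat u=\mt(u,\gamma)\ \text{ in }B_{3/2}\setminus\overline B_1,\qquad \hat u=\gamma\ \text{ elsewhere}.
\end{equation}
For small $\tau$ we have $\hat u\in\F_M$. If the same $\tau$ is used for $u$ and $v$, then $|\hat u-\hat v|\le|u-v|$ in $B_{3/2}$.

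\begin{lem}\label{mass}
Let $0\le j\le k$. If $u$ is admissible on $\overline B$ and constant on $\p B$, then $\int_BH_j[u]\le C$. If $u$ is admissible on $\overline B_{3\rho/2}(x)$, then $\int_{B_\rho(x)}H_j[u]\le C\rho^{n-j}$.
\end{lem}

\begin{proof}
Let $j\ge1$. In the first case $V=|V|x/2$ on $\p B$. So the normal component of $\frac1jT_{j-1}(DV)V$ is $\frac1j\binom{n-1}{j-1}2^{1-j}|V|^j\le C$, and we apply the divergence theorem. In the second case, rescale to $\rho=1$ and apply the first to $\hat u$, with $M$ large.
\end{proof}

The next lemma is De Giorgi's density argument; compare \cite[Corollary 2.1]{DTW}.

\begin{lem}\label{dens}
There is $C_0=C_0(n)$ with the following property. Suppose $\rho=C_0\delta^{1/(n+1)}\le1/4$, the functions $u,v$ are admissible on $\overline B_\rho(x)$, and $\int_{B_\rho(x)}\min\{|u-v|,1\}\le\delta$. Then
$$v(x)\le\max_{\overline B_\rho(x)}u+\rho .$$
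\end{lem}

\begin{proof}
Let $E$ be the subgraph of $v$, let $D_t\subset\R^{n+1}$ be the ball of radius $t\le\rho$ about $(x,v(x))$, and let $f(t)=|E\cap D_t|>0$. The unit field $(-Dv,1)/\sqrt{1+|Dv|^2}$ has negative divergence. Integrating over $E\cap D_t$, we see that the area of $\p E\cap D_t$ is at most $f'(t)$ for a.e. $t$. The isoperimetric inequality gives $f^{n/(n+1)}\le Cf'$, so $f(\rho)\ge c\rho^{n+1}=cC_0^{n+1}\delta$. If the conclusion fails, then $D_\rho$ lies above the graph of $u$, and so $f(\rho)\le\delta$. This is impossible for large $C_0$.
\end{proof}

\section{An integral inequality}

For $u,v\in\F_M$ define
$$\mathcal E(u,v)=\int_0^1\!\!\int_B\dot u\,H_{k-1}[u_s]\,dx\,ds,$$
where $u_s$ is a smooth path from $u$ to $v$ with $u_s=m$ on $\p B$. The value does not depend on the path. Indeed, by \eqref{lin} with $k-1$ in place of $k$ (trivially if $k=1$), the one-form $\xi\mapsto\int\xi H_{k-1}[u]$ is closed on the affine space of smooth functions with boundary value $m$.

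\begin{lem}\label{energy}
Let $u,v\in\F_M$. Then
\begin{equation}\label{e1}
\|H_k[u]-H_k[v]\|_*^2\le C\sup_B|u-v|.
\end{equation}
If $u\le v\le u+t$ and $\mathcal E(u,v)\le\eps$, where $t,\eps>0$, then
\begin{equation}\label{e2}
\|H_k[u]-H_k[v]\|_*^2\le C\eps\log(2+t/\eps).
\end{equation}
The constants do not depend on $M$.
\end{lem}

\begin{proof}
For $\Lambda\ge1$ put
$$\psi_0=u-\Lambda^{-1}\log H_k[u],\qquad\psi_1=v-\Lambda^{-1}\log H_k[v],\qquad f=\psi_1-\psi_0 .$$
Then $f=0$ near $\p B$, and $f\to v-u$ uniformly as $\Lambda\to\infty$. By \eqref{serrin} and Theorem \ref{exist}, there is a smooth family of admissible solutions of
$$H_k[u_s]=e^{\Lambda(u_s-\psi_0-sf)}\ \text{ in }B,\qquad u_s=m\ \text{ on }\p B,\qquad0\le s\le1 .$$
By uniqueness $u_0=u$ and $u_1=v$. Differentiating, and writing $\A=\A[u_s]$, we get
\begin{equation}\label{dot}
\p_sH_k[u_s]=\dv(\A D\dot u)=\Lambda H_k[u_s](\dot u-f),\qquad\dot u|_{\p B}=0 .
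\end{equation}
By the maximum principle, $\min f\le\dot u\le\max f$.

Let $\Theta$ be smooth on the range of $f$, with $\Theta(0)=0$ and $\Theta'>0$. By \eqref{dot}, $(\Theta(\dot u)-\Theta(f))\,\p_sH_k[u_s]\ge0$. Hence
$$\int_B\Theta'(\dot u)\A(D\dot u,D\dot u)=-\int_B\Theta(\dot u)\,\p_sH_k[u_s]\le-\frac d{ds}\int_B\Theta(f)H_k[u_s].$$
Integrating in $s$ and using Lemma \ref{mass}, we obtain
$$\int_0^1\!\!\int_B\Theta'(\dot u)\A(D\dot u,D\dot u)\le C\sup|\Theta(f)|.$$
For $\phi\in C_0^\infty(B_1)$ we have $\int\phi(H_k[u]-H_k[v])=\int_0^1\int\A(D\dot u,D\phi)$. So the Cauchy--Schwarz inequality and \eqref{ell} give
\begin{equation}\label{e3}
\|H_k[u]-H_k[v]\|_*^2\le C\sup|\Theta(f)|\int_0^1\!\!\int_B\frac{H_{k-1}[u_s]}{\Theta'(\dot u)} .
\end{equation}

To get \eqref{e1}, take $\Theta(\xi)=\xi$, use Lemma \ref{mass} and let $\Lambda\to\infty$. To get \eqref{e2}, choose $\Lambda$ so large that $-\eps/2\le f\le t+\eps$, and take $\Theta(\xi)=\log(1+\xi/\eps)$. Then $|\Theta(f)|\le\log(2+t/\eps)$. Since $1/\Theta'(\dot u)=\dot u+\eps$, the integral in \eqref{e3} is at most $\mathcal E(u,v)+C\eps$.
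\end{proof}

\section{Lifting in slabs}

We begin with the gradient estimate. The method is Korevaar's \cite{K}. The linear exponent comes from using a cosine as the cut-off function, and from the sign of a mixed term, see \eqref{mixed}.

\begin{lem}\label{grad}
Given $r,K>0$, there is $\eps_0=\eps_0(n,r,K)>0$ with the following property. Let $h\le K$ be admissible on $\overline B$. Suppose that $H_k[h]=F(h)\le\eps_0$ in $B\cap\{|x_1-a|<2r\}$, where $F$ is smooth and $F'\ge0$. Then $w=\sqrt{1+|Dh|^2}$ satisfies
$$w\le4e^{2nK/r}\max\{2,\max_{\p B}w\}\quad\text{on }\ \overline B\cap\{|x_1-a|\le r,\ h\ge0\}.$$
\end{lem}

\begin{proof}
We work on the graph of $h$, with upward normal $\nu$, connection $\nabla$ and shape operator $A$. Put $T=T_{k-1}(A)$ and $\mathcal L=T^{ij}\nabla_i\nabla_j$. For $\nu_{n+1}=1/w$, the Weingarten and Codazzi equations give, in the slab,
$$\nabla\nu_{n+1}=-A\nabla z,\qquad\mathcal L\nu_{n+1}=-F'|\nabla z|^2-\tr(TA^2)\nu_{n+1}\le0 .$$
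Let
$$\lambda=\frac{2n}r,\qquad\zeta=\cos\frac{x_1-a}r,\qquad\eta=e^{\lambda z}\zeta-\frac14,$$
and let $\beta$ be the maximum of $\eta w$ over $\overline B\cap\{|x_1-a|\le\pi r/2\}$. On the set in the statement $\eta\ge1/4$. So we may assume $\beta>0$, and we are done if the maximum is attained on $\p B$ or at a point where $\zeta w\le2$.

Suppose instead that it is attained at an interior point with $\zeta w>2$. There $\eta-\beta\nu_{n+1}$ has a local maximum, so
\begin{equation}\label{crit}
\nabla\eta=-\beta A\nabla z,\qquad\mathcal L\eta\le0 .
\end{equation}
Since $w>2$, we have $|\nabla z|^2\ge3/4$. Put $\xi=\nabla z/|\nabla z|$. From $\langle\nabla x_1,\nabla z\rangle=-\nu_1\nu_{n+1}$ and $|\nu_1|\le|\nabla z|$ we get
$$|\langle\nabla\zeta,\xi\rangle|\le\frac1{rw}\le\frac\zeta{2r}.$$
As $e^{-\lambda z}\nabla\eta=\lambda\zeta|\nabla z|\xi+\nabla\zeta$, it follows that $\langle\nabla\eta,\xi\rangle>0$. Thus $A(\xi,\xi)<0$ by \eqref{crit}.

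Because the eigenvalues are oppositely ordered, Chebyshev's inequality gives $T_j(\xi,A\xi)\le T_j(\xi,\xi)A(\xi,\xi)$ for $j<k$. With $j=k-2$ this yields
$$T(\xi,\xi)=\sigma_{k-1}-T_{k-2}(\xi,A\xi)\ge\sigma_{k-1}.$$
With $j=k-1$ and \eqref{crit}, it yields $T(\xi,\nabla\eta)\ge T(\xi,\xi)\langle\xi,\nabla\eta\rangle$, that is,
\begin{equation}\label{mixed}
T(\xi,\nabla\zeta)\ge T(\xi,\xi)\langle\xi,\nabla\zeta\rangle\ge-\frac\zeta{2r}T(\xi,\xi).
\end{equation}
Therefore
\begin{align*}
e^{-\lambda z}\mathcal L\eta
&=\lambda^2\zeta\,T(\nabla z,\nabla z)+2\lambda T(\nabla z,\nabla\zeta)-\frac\zeta{r^2}T(\nabla x_1,\nabla x_1)\\
&\qquad+k\sigma_k(\lambda\zeta\nu_{n+1}+\zeta_{x_1}\nu_1)\\
&\ge\frac\zeta{r^2}\big[(3n^2-2n)T(\xi,\xi)-n\sigma_{k-1}\big]-\frac{k\sigma_k}r
\ \ge\ \frac{\zeta\sigma_{k-1}}{r^2}-\frac{k\sigma_k}r .
\end{align*}
By \eqref{crit}, $\zeta\le kr\sigma_k/\sigma_{k-1}\le Cr\eps_0^{1/k}$. But $\eta>0$ implies $\zeta>\frac14e^{-\lambda K}$. This is a contradiction when $\eps_0$ is small.
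\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{hyp}
\begin{gathered}
u,v\in\F_M,\qquad\max\{u,v\}\ge-M,\qquad\int_B\min\{|u-v|,1\}\le\delta,\\
\rho:=C_0\delta^{1/(n+1)}\le r\le\tfrac14,\qquad\eps:=e^{C_1M/r}\rho\le1 .
\end{gathered}
\end{equation}
Here $C_1=C_1(n)\ge C_0$ is fixed so that $L:=4(1+5nM)e^{2n(m+3M)/r}$ satisfies $L+1\le e^{C_1M/r}$. Consider the families of hyperplanes
$$P_i=\{x_i\in8r\mathbb Z\},\qquad P_i'=\{x_i\in4r+8r\mathbb Z\}.$$
We first construct a smooth substitute for the Perron lifting of $u$ in the slabs around $P_i$.

\begin{lem}\label{lift}
For $i=1,\dots,n$ there is an admissible function $h_i$ on $\overline B$ such that
$$h_i=u\ \text{ on }\p B,\qquad h_i\ge v-\eps\ \text{ on }P_i\cap\overline B,\qquad h_i\le u+\eps\ \text{ on }P_i'\cap\overline B .$$
\end{lem}

\begin{proof}
Take a smooth $0\le\chi\le1$ which equals $1$ within distance $2r$ of $P_i$ and vanishes on $P_i'$. For large $\Lambda$ put
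$$\psi_0=u-\Lambda^{-1}\log H_k[u],\qquad\psi=(1-\chi)\psi_0+\chi(m+1)\ge\psi_0 .$$
By \eqref{serrin} and Theorem \ref{exist}, there is an admissible solution of $H_k[h]=e^{\Lambda(h-\psi)}$ with $h=m$ on $\p B$. The function $u$ is a subsolution, so $u\le h\le m$. In particular $|Dh|\le|Du|=5nM$ on $\p B$. The $C^2$ norm of $\psi$ stays bounded as $\Lambda\to\infty$. So \eqref{obst} gives $h\le u+\eps$ on $P_i'$ for large $\Lambda$.

Within distance $2r$ of $P_i$ we have $H_k[h]=e^{\Lambda(h-m-1)}\le e^{-\Lambda}$. For large $\Lambda$ we can apply Lemma \ref{grad} to $h+3M$, and we find that
\begin{equation}\label{lip}
|Dh|\le L\quad\text{where }\operatorname{dist}(\cdot,P_i)\le r\text{ and }h\ge-3M .
\end{equation}
Let $x\in P_i\cap\overline B$. If $v(x)\le u(x)$, then $h(x)\ge v(x)$. Otherwise $|x|<3/2$ and $v(x)\ge-M$. By Lemma \ref{dens} there is $y$ with $|y-x|\le\rho$ and $h(y)\ge u(y)\ge v(x)-\rho$. Since $v(x)-(L+1)\rho\ge v(x)-\eps>-3M$, the bound \eqref{lip} persists along the segment from $y$ to $x$. Hence $h(x)\ge v(x)-\eps$, and we take $h_i=h$.
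\end{proof}

The following lemma is the main step in the proof of \eqref{upper}.

\begin{lem}\label{cut}
For all sufficiently small $\tau$,
$$\|H_k[\mt(u,v-4\eps)]-H_k[u]\|_*\le Cr .$$
\end{lem}

\begin{proof}
Put $g_0=v-4\eps$ and $g_i=h_i-2\eps$ for $1\le i\le n$. For $I\subset\{1,\dots,n\}$, let $g_I$ be the list $(g_i)_{i\in I}$, and define
$$Y_I=X[\mt(u,g_0,g_I)]-X[\mt(u,g_I)].$$
We take $\tau<\eps$ so small that all these maxima are admissible. They all equal $u$ near $\p B$. So $Y_I$ is a smooth vector field with compact support in $B$, and $\int|\dv Y_I|\le C$ by Lemma \ref{mass}.

On $P_i$ we have $g_0\le g_i-\eps$, and on $P_i'$ we have $g_i\le u-\eps$. Near these sets the smaller argument can be omitted. Hence
\begin{equation}\label{van}
Y_I=0\ \text{ on }P_i\ \text{ if }i\in I,\qquad Y_{I\cup\{i\}}=Y_I\ \text{ on }P_i'.
\end{equation}
For $J\subset\{1,\dots,n\}$ set
$$Z_J=\sum_{I\supset J}(-1)^{|I\setminus J|}Y_I,\qquad\text{so that}\qquad Y_\emptyset=\sum_JZ_J .$$
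If $i\in J$, every term of $Z_J$ vanishes on $P_i$ by \eqref{van}. If $i\notin J$, the terms cancel in pairs on $P_i'$. The hyperplanes in $P_i$ ($i\in J$) and $P_i'$ ($i\notin J$) divide $\R^n$ into cubes $Q$ of side $8r$, and $Z_J=0$ on each $\p Q$. Thus $\int_Q\dv Z_J=0$. If $|D\phi|\le1$ and $x_Q$ is the centre of $Q$, then
$$\Big|\int\phi\,\dv Z_J\Big|\le\sum_Q\int_Q|\phi-\phi(x_Q)|\,|\dv Z_J|\le Cr .$$
Summing over $J$ gives $\|\dv Y_\emptyset\|_*\le Cr$, which is the assertion.
\end{proof}

\section{Approximation}

Smooth approximation by a penalized obstacle problem is due to \cite[\S4]{DWZ}. We need a version which also preserves uniform distances, so we include a proof.

\begin{lem}\label{app}
Let $u\in\SH(\Om)$ be Lipschitz and let $B'\Subset\Om$ be a ball. Then $u$ is a uniform limit of admissible functions on $\overline{B'}$. If $u\in C^2$, the convergence can be taken in $C^2(\overline{B'})$.
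\end{lem}

\begin{proof}
Let $P=-Re_{n+1}$. Let $\Phi_R$ be the inversion in the sphere of radius $R$ about $P$, followed by the reflection in $\{z=0\}$. As $R\to\infty$, $\Phi_R$ tends to the identity in $C^2_{loc}$. So near $\overline{B'}$ it maps the graph of $u$ onto the graph of a Lipschitz function $u_R$, and $u_R\to u$ uniformly.

At a point $Z$ of a hypersurface with upward normal $\nu$, the map $\Phi_R$ changes the principal curvatures $\kappa_i$ into
$$R^{-2}\big(|Z-P|^2\kappa_i+2(Z-P)\cdot\nu\big).$$
If the hypersurface touches the graph of $u$ from above at $Z$, then $\nu_{n+1}\ge(1+\operatorname{Lip}(u)^2)^{-1/2}$. Hence for large $R$ there is $\theta>0$ such that every $C^2$ function touching $u_R$ from above has curvatures in $\overline\Gamma_k+(\theta,\dots,\theta)$. In particular its $k$-curvature is at least $\theta^k$. If $u\in C^2$, then $u_R\to u$ in $C^2$, and it remains only to mollify $u_R$.

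In general, choose a smooth $\psi$ with $u_R+\eps\le\psi\le u_R+2\eps$. For large $\Lambda$, Theorem \ref{exist} gives an admissible solution of $H_k[h]=e^{\Lambda(h-\psi)}$ in $B'$, with $h=\psi-\eps$ on $\p B'$ and $h\le u_R+3\eps$. A positive maximum of $u_R-h$ would be interior, and there $\theta^k\le H_k[h]\le e^{-\Lambda\eps}$. So $h\ge u_R$ for large $\Lambda$.
\end{proof}

Now let $u\in\SH(\Om)$ be arbitrary, and take balls $B'\Subset B''\Subset\Om$. The functions
$$u^{(j)}(x)=\max_{y\in\overline{B''}}\{u(y)-j|x-y|\}$$
are Lipschitz and decrease to $u$ in $B''$. For large $j$ they are $H_k$-subharmonic near $\overline{B'}$, since a function touching $u^{(j)}$ from above has a translate touching $u$ from above. By Lemma \ref{app} there are admissible functions $u_j$ on $\overline{B'}$ with
\begin{equation}\label{seq}
|u_j-u^{(j)}|\le1/j .
\end{equation}
Thus $u_j\to u$ pointwise and $|u_j|\le\sup_{\overline{B''}}|u|+1/j$. If $v_j$ is obtained from $v$ in the same way, then $|u_j-v_j|\le\sup|u-v|+2/j$.

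\section{Modulus of continuity}

\begin{proof}[Proof of Theorem \ref{main}(i)]
{\it Step 1.} Let $k<n$. We prove \eqref{upper} for admissible $u,v$ on $\overline B_{7/4}$, with the hypotheses imposed on that ball. Put
$$\ell=|\log\delta|,\qquad r=2(n+1)C_1M/\ell .$$
If $r>1/4$, then \eqref{upper} follows from Lemma \ref{mass}. Otherwise the numbers in \eqref{hyp} satisfy
$$\rho\le\eps=C_0e^{-\ell/(2n+2)}\le2(n+1)C_0/\ell\le r,\qquad\sqrt\eps\le C/\ell\le Cr .$$
By Lemma \ref{dens}, $v\le2M$ on $\overline B_{3/2}$. We may therefore replace $u,v$ by the functions $\hat u,\hat v$ of \eqref{hat}. This changes nothing in $B_1$, and \eqref{hyp} now holds.

The conditions \eqref{hyp} are symmetric in $u$ and $v$. For small $\tau$ the functions
$$a=\mt(u,v-4\eps),\qquad b=\mt(u-4\eps,v)$$
belong to $\F_M$, and $|a-b|\le4\eps$. Apply Lemma \ref{cut} to compare $u$ with $a$ and $v$ with $b$, and apply \eqref{e1} to compare $a$ with $b$. This gives
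$$\|H_k[u]-H_k[v]\|_*\le Cr+C\sqrt\eps\le CM/\ell .$$

{\it Step 2.} Let $k<n$, $u\in\SH(\Om)$ and $B_{2R}(x)\subset\Om$. Take a uniformly bounded sequence of admissible functions $u_j$ on $\overline B_{7R/4}(x)$ which converges to $u$ a.e., for instance the one in \eqref{seq}. By Step 1 and scaling, $H_k[u_j]$ converges in $B_R(x)$ to a nonnegative distribution, that is, to a Radon measure. Interlacing two sequences shows that the limit is independent of the sequence. For the same reason the limits on overlapping balls agree. They define $\mu_k[u]$, which depends locally on $u$ and inherits the local bound of Lemma \ref{mass}. If $u\in C^2$, then $\mu_k[u]=H_k[u]\,dx$ by Lemma \ref{app}.

For $u,v$ as in the theorem, the approximations \eqref{seq} on $\overline B_{7/4}$ eventually satisfy the hypotheses of Step 1 with $2M$ and $\sqrt\delta$. Letting $j\to\infty$ gives \eqref{upper}.

{\it Step 3.} Let $k=n$, and regard $u$ as a function on $\Om\times\R\subset\R^{n+1}$. Its measure from Step 2 is invariant under translations in the new variable $t$. So it has the form $\mu_n[u]\otimes dt$, and this defines $\mu_n[u]$. The estimate follows from that in dimension $n+1$, by scaling and a fixed partition of unity on $\overline B_1\times[-1,1]$.
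\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{holder}]
As in Step 3, we may assume $k<n$. Part (i) follows by applying \eqref{e1} to $\hat u_j,\hat v_j$, where $u_j,v_j$ are given by \eqref{seq} and $M$ is large.

In part (ii) we let constants depend on $n,p,L$. Put $q=p+k-1>1$ and define $t_0$ by $t_0^q=\|u-v\|_{L^p}^p$. We may assume $0<t_0\le1$, and then $|u-v|\le C$. Let
$$E_t=\{x\in\overline B_{3/2}:\ |u-v|(x)\ge t/2\}.$$
This set is empty for $t>C$. For a small $c$ and $x\in E_t$, we have $B_{2ct}(x)\subset B$ and $|u-v|\ge t/4$ in $B_{ct}(x)$. A maximal $ct$-separated subset of $E_t$ therefore has at most $Ct_0^qt^{-n-p}$ points. By Lemma \ref{mass},
\begin{equation}\label{cont}
\int_{E_t}H_{k-1}[a]\le Ct_0^qt^{-n-p}\,t^{n-k+1}=C(t_0/t)^q
\end{equation}
for every admissible function $a$ on $\overline B$.

Let $u_j,v_j$ be admissible and converge uniformly to $u,v$ on $\overline B_{3/2}$. For large $j$ we have $|\hat u_j-\hat v_j|\le|u-v|+t_0/4$. Take $\tau<t_0/4$ small and put
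$$a_s=\mt(\hat u_j,\hat v_j-s)\in\F_M,\qquad s\ge t_0 .$$
Then $0\le-\p_sa_s\le1$, and $\p_sa_s=0$ outside $E_t$ if $s\ge t\ge t_0$. Computing $\mathcal E$ along this path and using \eqref{cont}, we get
$$a_{2t}\le a_t\le a_{2t}+t,\qquad\mathcal E(a_{2t},a_t)\le Ct(t_0/t)^q .$$
For $t=2^lt_0$, inequality \eqref{e2} gives
$$\|H_k[a_t]-H_k[a_{2t}]\|_*^2\le C(1+l)2^{-l(q-1)}t_0 .$$
Since $a_s=\hat u_j$ for large $s$, summing the square roots over $l\ge0$ yields $\|H_k[a_{t_0}]-H_k[u_j]\|_*\le C\sqrt{t_0}$. The same bound holds for $b=\mt(\hat u_j-t_0,\hat v_j)$ and $v_j$. As $|a_{t_0}-b|\le t_0$, inequality \eqref{e1} now gives $\|H_k[u_j]-H_k[v_j]\|_*\le C\sqrt{t_0}$. Let $j\to\infty$.
\end{proof}

\begin{rem}
The range $1<k<n$ in Theorem \ref{main}(ii) is exact. Let $|u|,|v|\le M$ and $\|u-v\|_{L^1}\le\delta$. If $k=n$, the functions are convex, hence locally Lipschitz, and Theorem \ref{holder}(ii) gives the bound $C(n,M)\delta^{1/(2n)}$. If $k=1$, then $\mathcal E(u,v)=\int(v-u)$. Applying \eqref{e2} to $\hat u_j$ and $\mt(\hat u_j,\hat v_j-\tau)$, and arguing symmetrically as above, gives the bound $C(\delta\log(2+M/\delta))^{1/2}$. We do not know whether this last logarithm is needed.
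\end{rem}

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The proof has four steps. In the first three we work in $\R^{k+1}$ and write $x=(x',y)$, with $x'=(x_1,x_2)$ and $y\in\R^{k-1}$.

{\it Step 1. The mouth of a well.} This step resembles the neck construction in \cite{GL}. The convex function
$$U_0=\tfrac14\Big(\sqrt{1+x_1^2+|y|^2}-1\Big)$$
has $k$ positive curvatures, so it is admissible. Let $\chi=\chi_0(\alpha\log|x|)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $(-\infty,-2]$ and vanishes on $[-1,\infty)$. Put $U_1=U_0+\chi(|x|^2/8-U_0)$. As $\alpha\downarrow0$, the support of $\chi$ shrinks to the origin, and $|x||D\chi|+|x|^2|D^2\chi|\le C\alpha$. So on this support
$$DU_1=o(1),\qquad D^2U_1=(1-\chi)D^2U_0(0)+\tfrac14\chi I+o(1).$$
For small $\alpha$, therefore, $U_1$ is admissible, equals $U_0$ outside $B_{1/4}$, and equals $|x|^2/8$ near some ball $\overline B_{\rho_1}$, $\rho_1<1/4$.

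Let $\omega_1=U_1'/w$ there, and fix $0<\rho_0<\rho_1\omega_1(\rho_1)^k$. Choose a smooth function $f$ on $[\rho_0,\rho_1]$, equal to $\rho\omega_1^k$ near $\rho_1$, with
$$f'>0,\qquad f(\rho_0)=\rho_0,\qquad f'(\rho_0)<1,\qquad f(\rho)<\rho\ \text{ for }\rho>\rho_0 .$$
Continue $U_1$ inwards from $\p B_{\rho_1}$ as the radial function with $\omega=(f/\rho)^{1/k}$. Its radial derivative $\omega/\sqrt{1-\omega^2}$ is of order $(\rho-\rho_0)^{-1/2}$ near $\rho_0$. By \eqref{rad} we obtain a continuous function $U$ on $\{|x|\ge\rho_0\}$ which is admissible for $|x|>\rho_0$, equals $U_0$ outside $B_{1/4}$, and is constant with radial derivative $+\infty$ on $\p B_{\rho_0}$.

{\it Step 2. The wall and two floors.} Let $\lambda=1/(5k)$ and
$$W=\frac1{2\lambda}\log\frac{|y|^2}{1-|x'|^2}<0\quad\text{in }B_{\rho_0}.$$
Where $y\ne0$, the graph of $W$ is a level set of $F=\frac12(|x'|^2+a^2|y|^2)$, where $a=e^{-\lambda z}$. On the graph $F_z<0$, $a\ge1$ and $a|y|\le1$. The Hessian of $F$ is the quadratic form
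$$|dx'|^2+a^2|dy-2\lambda y\,dz|^2-2\lambda^2a^2|y|^2dz^2 .$$
Restricting to $dz=0$ shows that $k+1$ of its eigenvalues are at least $1$. The remaining one is at least $-2\lambda^2>-1/(k+1)$. Hence $D^2F\in\Gamma_{k+1}$, and by (a) of \S2, $W$ is admissible where $y\ne0$.

Take nonnegative cut-off functions $\theta(x')\not\equiv0$ and $\theta_1(y)$, with $\theta_1=1$ near $0$ and with $\theta\theta_1$ supported in $B_{\rho_0}\cap\{x_1<0\}$. For $i=0,1$ and $N\ge2$ put
$$G_i=\tfrac12|x|^2+i\eps\theta(x')\theta_1(y),\qquad b_i=G_i(x',Ny)-\lambda^{-1}\log N .$$
Here $\eps>0$ is so small that $G_1$ is uniformly convex, $|D_yG_1|\ge|y|/2$, and $G_1<3$ for $|x'|\le1/4$, $|y|\le2$. Note that
$$W-b_i=\frac1{2\lambda}\log\frac{|Ny|^2}{1-|x'|^2}-G_i(x',Ny).$$
This is positive where $|Ny|=2$, and negative where $(x',Ny)\in B_{\rho_0}$. So the functions
$$W_i=\max\{W,b_i\}\ \text{ for }|Ny|\le2,\qquad W_i=W\ \text{ for }|Ny|>2$$
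belong to $\SH(B_{\rho_0})$. They agree outside a compact set, near which $W_i=b_i$. Moreover
\begin{equation}\label{size}
-\lambda^{-1}\log N\le W_i\le0,\qquad\|W_1-W_0\|_{L^1}\le CN^{1-k}\le C/N .
\end{equation}
By locality, $\mu_k[W_1]-\mu_k[W_0]=(H_k[b_1]-H_k[b_0])\,dx$.

{\it Step 3. The floors have different measures.} We claim that for a small fixed $\eps$ and all large $N$,
\begin{equation}\label{moment}
I_N:=\int x_1(H_k[b_1]-H_k[b_0])\,dx\ge c .
\end{equation}
Substitute $y=q/N^2$, so that $dy=N^{2-2k}dq$. Since $b_i$ is convex and $|D_yb_i|\ge|q|/2$,
$$0\le N^{2-2k}H_k[b_i]\le N^{2-2k}w^{-k}\sigma_k(D^2b_i)\le C(1+|q|)^{-k}.$$
The right side is integrable over $\R^{k-1}$.

Let $g_i=\frac12|x'|^2+i\eps\theta(x')$. For bounded $q$ and large $N$, the field $V$ of $b_i$ is
$$(V_1,V_2,V_y)=\frac{(Dg_i,q)}{\sqrt{1+|Dg_i|^2+|q|^2}}.$$
Only the two principal minors of $DV$ of order $k$ which contain all the $y$ variables survive in the limit, so
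$$N^{2-2k}H_k[b_i]\to\sum_{j=1,2}\det\frac{\p(V_j,V_y)}{\p(x_j,q)} .$$
For fixed $x'$, the map $q\mapsto\xi=V_y$ is an orientation preserving diffeomorphism onto the unit ball. In the variables $(x',\xi)$ we have $V_j=\sqrt{1-|\xi|^2}\,\p_jg_i/\sqrt{1+|Dg_i|^2}$. Hence the integral in $q$ of the limit is $c_kH_1[g_i]$, where $c_k=\int_{|\xi|<1}\sqrt{1-|\xi|^2}\,d\xi$. By dominated convergence and two integrations by parts,
\begin{align*}
\lim_{N\to\infty}I_N&=c_k\int x_1(H_1[g_1]-H_1[g_0])\,dx'\\
&=c_k\eps\int\theta\,\p_1\Delta\sqrt{1+|x'|^2}\,dx'+O(\eps^2).
\end{align*}
The function $\Delta\sqrt{1+|x'|^2}=(1+|x'|^2)^{-1/2}+(1+|x'|^2)^{-3/2}$ has positive $x_1$-derivative where $x_1<0$. This proves \eqref{moment}.

{\it Step 4. A row of wells.} Let $\mathcal U_i=U$ for $|x|\ge\rho_0$ and $\mathcal U_i=U|_{\p B_{\rho_0}}+W_i$ in $B_{\rho_0}$. Since $W_i\le0$, this function is upper semicontinuous. No $C^2$ function touches it from above on $\p B_{\rho_0}$, because of the infinite slope. So $\mathcal U_i$ is $H_k$-subharmonic.

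As $U_0$ does not depend on $x_2$, we can make the same modification of $U_0$ around every point $je_2$, $j\in\mathbb Z$. We still call the result $\mathcal U_i$, and we regard it as a function on $\R^n$ independent of the remaining variables $x''\in\R^{n-k-1}$. Set
$$u_i(x)=r\,\mathcal U_i(x/r),\qquad N=N_0/\delta,\qquad r=c_0\min\{1,M/\log N\},$$
with $N_0$ large and $c_0$ small, depending only on $n$. By \eqref{size}, $|u_i|\le\frac12+Cr\log N\le M$ in $B_2$. At most $C/r$ wells meet $B_2$, so $\|u_1-u_0\|_{L^1(B_2)}\le Cr^{k+1}/N\le\delta$.

Let $\phi=x_1\eta$, where $0\le\eta\in C_0^\infty(B_1)$ and $\eta=1$ in $B_{1/2}$. The measure $\mu=\mu_k[u_1]-\mu_k[u_0]$ is carried by the wells, and $|\mu|(B_{3/2})\le C$ by Lemma \ref{mass}. In the $j$-th well $\phi$ differs from $x_1\eta(jre_2,x'')$ by $O(r^2)$, and both vanish outside $B_{3/2}$. By scaling and \eqref{moment},
$$\int\phi\,d\mu\ge r^2I_N\sum_j\int\eta(jre_2,x'')\,dx''-Cr^2\ge cr-Cr^2 ,$$
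where the integral in $x''$ is omitted if $n=k+1$. For small $c_0$ this gives \eqref{lower} with $u=u_0$ and $v=u_1$.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{holder}]
We use functions of $(x_1,y)\in\R\times\R^{k-1}$ only; if $k=1$, then $y$ is absent. For small $t>0$ put $S=x_1/\sqrt t$, $Y=y/t$, and
$$u_s=tG_s(S,Y),\qquad G_s=\tfrac12S^2+\sqrt{1+|Y|^2}+s\,\theta(Y)\sin S,$$
where $0\le\theta\in C_0^\infty$ and $\theta(0)=1$. If $\eps$ is small and $0\le s\le\eps$, these functions are smooth and convex, and Lipschitz in $B_2$ uniformly in $t$. Also
$$\sup|u_\eps-u_0|\le Ct,\qquad\|u_\eps-u_0\|_{L^p(B_2)}\le Ct^{(p+k-1)/p}.$$
It suffices to show that $\|H_k[u_\eps]-H_k[u_0]\|_*\ge c\sqrt t$.

Take $\phi=\sqrt t\,\eta\sin S$, with $\eta$ as above, so that $|D\phi|\le C$. In $k$ variables $\A[u_s]$ is $w^{-k-2}$ times the cofactor matrix of $D^2u_s$. Hence
$$\A(D\dot u,D\phi)=t^{\frac32-k}\big[\eta\,\theta\,w^{-k-2}\det(D_Y^2G_0)\cos^2S+O(\eps+\sqrt t)\big],$$
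and the left side vanishes unless $x\in B_1$ and $Y\in\operatorname{supp}\theta$. Since $dy=t^{k-1}dY$, formula \eqref{lin} gives
$$\int\phi(H_k[u_0]-H_k[u_\eps])\ge\eps\sqrt t\,\big(c-C\eps-C\sqrt t\big).$$
We fix $\eps$ small and let $t\to0$.
\end{proof}

\section{Appendix: The penalized problem}

Let $1\le k<n$, let $B'$ be a ball of radius $R$, and put $H_k[\p B']=\binom{n-1}kR^{-k}$. We use the following a priori estimate of Ivochkina \cite{I}; see also \cite[Theorem 6.2]{DWZ}. Let $F(x,z)$ and $\varphi$ be smooth, with $F>0$, $F_z\ge0$, and $F(x,\varphi)<H_k[\p B']$ on $\p B'$. Then admissible solutions of $H_k[h]=F(x,h)$ with $h=\varphi$ on $\p B'$ are bounded in $C^2(\overline{B'})$. The bound depends only on $n$, $R$, $\sup|h|$, $\|\varphi\|_{C^4}$, $\|F\|_{C^2}$, and positive lower bounds for $F$ and for $H_k[\p B']-F(x,\varphi)$. Here $F$ is restricted to $|z|\le\sup|h|$.

\begin{theo}\label{exist}
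Let $\varphi,\psi\in C^\infty(\overline{B'})$ and $\Lambda\ge1$, and suppose that $e^{\Lambda(\varphi-\psi)}<H_k[\p B']$ on $\p B'$. Then the problem
$$H_k[h]=e^{\Lambda(h-\psi)}\ \text{ in }B',\qquad h=\varphi\ \text{ on }\p B'$$
has a unique admissible solution $h\in C^\infty(\overline{B'})$. It depends smoothly on $\psi$, and lies above every admissible subsolution which is at most $\varphi$ on $\p B'$. Moreover
\begin{equation}\label{obst}
h\le\psi+C'/\Lambda,
\end{equation}
where $C'$ depends only on $n$, $R$ and $\sup|D^2\psi|$.
\end{theo}

\begin{proof}
Let $u$ be an admissible subsolution. At a positive interior maximum of $u-h$ we would have $H_k[u]\le H_k[h]<e^{\Lambda(u-\psi)}$, which is false. This proves the comparison and uniqueness. At an interior maximum of $h-\psi$ we have $e^{\Lambda(h-\psi)}=H_k[h]\le H_k[\psi]\le C|D^2\psi|^k$. Together with the hypothesis on $\p B'$, this gives \eqref{obst}.

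For existence, take $h_0=\alpha|x|^2$ with $\alpha>0$ so small that $H_k[h_0]<H_k[\p B']$. It solves the problem with data $\varphi_0=h_0$ and $\psi_0=h_0-\Lambda^{-1}\log H_k[h_0]$. Join these data to $(\varphi,\psi)$ by a segment. The hypothesis on $\p B'$ holds uniformly along it. The solutions are bounded above by their boundary maxima, and below by the subsolution $|x|^2-K$ with $K$ large. Ivochkina's estimate and the Evans--Krylov and Schauder theories \cite{GT} then bound all their derivatives. The linearized operator $\dv(\A[h]D\,\cdot)-\Lambda H_k[h]$ is invertible under zero boundary conditions. The continuity method gives existence, and the implicit function theorem gives smooth dependence.
\end{proof}

\end{document}
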